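\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\UU}{\mathfrak U}
\newcommand{\LL}{\mathfrak L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\calS}{\mathcal S}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfr}{\mathsf r}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\muone}{\mu^{(1)}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The Stokes map as a semiclassical limit: a short proof}
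\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group with Lie algebra $\g$, and $G^*$ its
dual for the standard Poisson--Lie structure. Toledano Laredo and Xu proved
that Boalch's Stokes map $\g^*\to G^*$ is the semiclassical limit of the
quantisation of $\g$ given by the dynamical KZ equation, and deduced that it
is Poisson. We give a short proof of their theorem which dispenses with the
theory of admissible twists. The entries of the quantum Stokes matrices
generate both of the Drinfeld algebras to be compared, and their two
semiclassical limits can be read off directly. We also shorten the classical
argument of Woodhouse and Boalch: for any regular irregular type, one
integration by parts shows both that the Stokes map is Poisson and that it
is locally invertible at every non--resonant point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
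\tableofcontents

\section{Introduction}

\subsection{}

Let $G$ be a connected complex reductive group, $H\subset G$ a maximal torus,
$\h\subset\g$ their Lie algebras, and $\Phi$ the set of roots. This paper
concerns two linearisations of the Poisson--Lie group dual to $G$. One is
analytic, and due to Boalch \cite{Bo1,Bo2}. The other is formal, and comes
from Toledano Laredo's construction of the quantum group \cite{TL}. Toledano
Laredo and Xu showed that the two agree \cite{TLX}, and our aim is to give a
short proof of this.

Fix a non--degenerate, invariant, symmetric form $(\cdot,\cdot)$ on $\g$. It
determines an isomorphism $\nu:\g^*\to\g$ and a tensor
$\Omega=\Omega_0+\sum_{\alpha\in\Phi}\Omega_\alpha$, with
$\Omega_0\in\h\otimes\h$ and $\Omega_\alpha\in\g_\alpha\otimes\g_{-\alpha}$.
We write $[B]$ for the $\h$--component of $B\in\g$, and $\iota=\sqrt{-1}$.

\subsection{}\label{ss:boalch}

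Let $A\in\h$ be regular. For any $B\in\g$, the equation
\begin{equation}\label{eq:ode}
\frac{d\gamma}{dz}=\left(\frac{A}{z^2}+\frac{B}{z}\right)\gamma
\end{equation}
has two Stokes matrices $S_\pm$ at $z=0$. They lie in the unipotent subgroups
$N_\pm$ attached to a splitting $\Phi=\Phi_+\sqcup\Phi_-$ into positive and
negative roots (see \ref{ss:canonical}). Let $G^*\subset HN_+\times HN_-$ be
the group of pairs whose $H$--components are inverse to each other. It is the
Poisson--Lie dual of $G$ for the $r$--matrix
\[\sfr=\tfrac12\Omega_0+\sum_{\alpha\in\Phi_-}\Omega_\alpha\]
The \emph{Stokes map} $\calS:\g^*\to G^*$ is given by
\begin{equation}\label{eq:stokes}
\calS(\lambda)=\left(S_+^{-1}e^{-\pi\iota[B]},\,S_-e^{\pi\iota[B]}\right),
\qquad B=-\frac{\nu(\lambda)}{2\pi\iota}
\end{equation}
The variables $B$ and $\lambda$ are related in this way throughout. Call $B$
\emph{non--resonant} if no non--zero integer is an eigenvalue of $\ad B$.

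\begin{thm}[Boalch]
The map $\calS$ is Poisson for the linear Poisson structure of $\g^*$, and is
a local biholomorphism wherever $B$ is non--resonant.
\end{thm}

\subsection{}\label{ss:main}

Suppose now that $A$ is \emph{real}, that is $\alpha(A)\in\IR$ for all
$\alpha\in\Phi$, and put $\mu=-A$. Let $\hbar=2\pi\iota\sfh$ be a formal
variable, and $\muone=\mu\otimes1$. A holonomy of the dynamical
Knizhnik--Zamolodchikov (DKZ) equation
\begin{equation}\label{eq:dkz}
\frac{d\Upsilon}{dw}=\left(\ad\muone+\sfh\frac{\Omega}{w}\right)\Upsilon
\end{equation}
is a twist $J$, which turns $\UU=U\g[[\hbar]]$ into a quantisation $\UU_J$ of
$(\g,\sfr)$ \cite{TL}. Drinfeld's duality principle attaches to the untwisted
and twisted coproducts two subalgebras $\UU',\UU'_J\subset\UU$, together with
Poisson isomorphisms
\[\imath_0:\UU'/\hbar\UU'\to\IC[[\g^*]]
\qquad\text{and}\qquad
\imath_J:\UU'_J/\hbar\UU'_J\to\IC[[G^*]]\]
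Denote Taylor series at $\lambda=0$ by a hat. The main theorem of \cite{TLX}
reads as follows.

\begin{thm}[Toledano Laredo--Xu]\hfill
\begin{enumerate}
\item The algebras $\UU'$ and $\UU'_J$ are equal, and
$\imath_0\circ\imath_J^{-1}=\wh{\calS}^*$. In particular, $\calS$ is Poisson.
\item The twist $J$ is admissible, that is $\hbar\log J\in(\UU')^{\otimes2}$.
\end{enumerate}
\end{thm}

\subsection{}

The proof in \cite{TLX} goes from (2) to (1). A theorem of Enriquez--Halbout
on admissible twists \cite{EH} gives $\UU'=\UU'_J$, and one of
Enriquez--Etingof--Marshall \cite{EEM} expresses $\imath_0\circ\imath_J^{-1}$
through the semiclassical limit of $J$. That limit is identified with the
inverse of a connection matrix of \eqref{eq:ode} by means of Stokes theory for
prounipotent groups, and the monodromy relation then leads back to $\calS$.

We bypass this chain. Let $R$ be the $R$--matrix of $\UU_J$, and regard
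$L_+=R^{21}$ and $L_-=R^{-1}$ as matrices over $\UU$ by letting their first
leg act on a faithful $G$--module. Their entries lie in $\UU'$ by
construction, and in $\UU'_J$ by the hexagon identities. The PBW theorem shows
that they \emph{generate} each of these algebras, which are therefore equal.
It remains to evaluate $\imath_J$ and $\imath_0$ on $L_\pm$. The hexagons show
that $\imath_J(L_\pm)$ are the two projections $G^*\to G$, and the DKZ
equation that $\imath_0(L_\pm)$ are the two components of $\calS$.
Admissibility plays no role in this, and has a short proof of its own.

\subsection{}

Several ingredients of this argument come from earlier work. That $R$ is a
Stokes matrix of \eqref{eq:dkz}, and that \eqref{eq:dkz} and its Stokes
matrices degenerate to \eqref{eq:ode} and its Stokes matrices, was discovered
in \cite[\S4, \S6]{TLX}; we reprove both facts. The matrices $L_\pm$ are the
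$L$--operators of \cite{FRT}, and the value of $\imath_J(L_\pm)$ also enters
the proof of the formula of \cite{EEM}. Lemma \ref{ss:generators} is a form of
the PBW description of Drinfeld's subalgebra given by Gavarini \cite{Ga}. For
$GL_n$ and poles of any order, Xu \cite{Xu} quantises the Stokes map by
sending the generators of an algebra of RLL type to the entries of quantum
Stokes matrices. Our contribution is to use these entries as common generators
of $\UU'$ and $\UU'_J$, in place of the theorems of \cite{EH,EEM}.

\subsection{}

Theorem \ref{ss:main} yields the Poisson property for real $A$. We also prove
Theorem \ref{ss:boalch} for every regular $A$, with no quantum input. The
method, integration over a circle which shrinks to the irregular singularity,
is not new. Boalch's proof \cite{Bo1} adapts it from Woodhouse \cite{Wo}, and a
related computation is in \cite{Kr}. Boalch compares symplectic forms on
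generic leaves, and establishes separately that $\calS$ matches the leaves and
is generically invertible. We let one of the two tangent vectors be arbitrary.
The integral then inverts the transpose of $d\calS$, and both assertions follow
at once, without symplectic leaves, connection matrices or the monodromy
relation.

\subsection{Outline of paper}

Section \ref{se:classical} recalls the canonical solutions of \eqref{eq:ode}.
Section \ref{se:quantum} writes $L_\pm$ as transition matrices of the DKZ
equation, and Section \ref{se:scl} computes their semiclassical limit. Theorem
\ref{ss:main} is proved in Section \ref{se:formal}. Theorem \ref{ss:boalch} is
proved in Section \ref{se:analytic}, which relies only on Section
\ref{se:classical}.

Apart from textbook facts, we quote only the results which define the objects
in the two theorems. These are the existence of the Stokes data
(\ref{ss:canonical}), of $\UU_J$ (\ref{ss:twist}) and of $\imath_0,\imath_J$
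(\ref{ss:duality}), and the formula for the Poisson bivector of $G^*$
(\ref{ss:bivectors}). Statements are referred to by the number of their
subsection.

\section{Classical Stokes data}\label{se:classical}

\subsection{Canonical solutions}\label{ss:canonical}

Fix a faithful, finite--dimensional $G$--module $V$, and view $G$ and $\g$
inside $\End V$. Choose $\theta\in\IR$ such that no $\alpha(A)$ lies on the
line $\IR e^{\iota\theta}$, and set
\[\Phi_\pm=\{\alpha\in\Phi\,|\,\pm\operatorname{Im}(\alpha(A)e^{-\iota\theta})>0\}\]
In Theorem \ref{ss:main}, where $A$ is real, $\theta=-\pi/2$. Let
$\IH_1\subset\IC^\times$ be the closed half--plane $|\arg z-\theta|\leq\pi/2$,
and $\IH_2=-\IH_1$. These meet along the rays
$\ell_\pm=\pm\iota e^{\iota\theta}\IR_{>0}$. Let $l_1$ be the determination of
$\log z$ on $\IH_1$ given by this range of arguments, and $l_2(z)=l_1(-z)$.
Thus,
\begin{equation}\label{eq:logs}
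l_1-l_2=\pm\pi\iota\qquad\text{on }\ell_\pm
\end{equation}

\begin{thm}[\cite{BJL}, {\cite[\S2]{Bo2}}]
For $j=1,2$, there are an open sector $\Sigma_j\supset\IH_j$ and a unique
holomorphic map $h_j:\Sigma_j\times\g\to G$ such that, for each $B\in\g$,
$h_j=1+O(z)$ as $z\to0$ and
\[\gamma_j=h_j\,e^{-A/z}\,e^{l_j[B]}\]
solves \eqref{eq:ode}. The elements $b_\pm=b_\pm(B)\in G$ defined by
\begin{equation}\label{eq:b}
\gamma_2=\gamma_1\,b_\pm\qquad\text{on }\ell_\pm
\end{equation}
satisfy $b_\pm e^{\pm\pi\iota[B]}\in N_\pm$.
\end{thm}

The Stokes matrices are $S_+=(b_+e^{\pi\iota[B]})^{-1}$ and
$S_-=b_-e^{-\pi\iota[B]}$, so that \eqref{eq:stokes} becomes
\[\calS=(b_+,b_-)\]
This agrees with \cite[\S2]{TLX}, whose canonical solutions for the rays
$\pm e^{\iota\theta}\IR_{>0}$ are $\gamma_1$ and $\gamma_2e^{\pi\iota[B]}$.

\subsection{Uniformity in $B$}\label{ss:uniform}

We shall differentiate the asymptotics of $h_j$ with respect to $B$. That this
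is allowed is standard, and we include a proof for completeness.

\begin{lemma}
The estimate $h_j=1+O(z)$ on $\IH_j$ is locally uniform in $B$. Hence, every
derivative of $h_j$ with respect to $B$ is $O(z)$.
\end{lemma}
\begin{proof}
Let $B$ range over a compact set. Narrow the $\Sigma_j$ so that they meet in
two thin sectors around $\ell_\pm$, on which $e^{-\alpha(A)/z}$ decays
exponentially for $\alpha\in\Phi_\pm$. There, $h_1^{-1}h_2$ is the conjugate of
$b_\pm e^{\pm\pi\iota[B]}\in N_\pm$ by $e^{-A/z}e^{l_1[B]}$, and is therefore
$1+O(z^2)$ uniformly in $B$. Take a partition of unity $\chi_1,\chi_2$
subordinate to $\Sigma_1,\Sigma_2$ and depending only on $\arg z$, and put
$f=(\chi_1h_1+\chi_2h_2-1)/z$. For each $B$, $f$ is bounded near $0$. Moreover,
$|\bar\partial f|\leq c\,(1+|zf|)$ on a punctured disc, where $c$ and the disc
are independent of $B$.

On a smaller disc $|z|\leq\rho$, the Cauchy transform of $\bar\partial f$ has
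norm at most $2\rho\sup|\bar\partial f|$, and differs from $f$ by a bounded
holomorphic function. By the maximum principle,
\[\sup|f|\leq\sup_{|z|=\rho}|f|+4\rho c\,(1+\rho\sup|f|)\]
Fixing $\rho$ with $4c\rho^2<1$ bounds $f$ uniformly in $B$, and therefore also
$(h_j-1)/z$. The last claim follows from Cauchy's estimates.
\end{proof}

\section{Quantum Stokes data}\label{se:quantum}

In Sections \ref{se:quantum}--\ref{se:formal}, $A=-\mu$ is real and
$\theta=-\pi/2$. Thus, $\Phi_+=\{\alpha\,|\,\alpha(A)>0\}$,
$\ell_\pm=\pm\IR_{>0}$, and $\IH_1$ is the lower half--plane. The powers $w^T$
and $(-w)^T$ are defined by taking the argument of $w$, respectively $-w$, in
$[0,\pi]$.

\subsection{Normalised solutions}\label{ss:unique}

Let $\B=\prod_{n\geq0}\B_n$ be a complete graded algebra with
finite--dimensional components. Limits and derivatives of $\B$--valued
functions are taken degree by degree. Our two examples are
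$\End V[[\g^*]]$ and
\[\A=\prod_{n\geq0}\hbar^n\,U\g_{\leq n}\otimes U\g_{\leq n}\]

\begin{lemma}
Let $F,\wt F$ be $\B$--valued solutions of an equation $dF/dw=a(w)F$ along a
ray, and $E$ a function with values in $1+\prod_{n\geq1}\B_n$. If $FE^{-1}$
and $\wt FE^{-1}$ tend to $1$ at the same end of the ray, then $F=\wt F$.
\end{lemma}
\begin{proof}
The ratio $c=F^{-1}\wt F$ is constant, and $E(c-1)E^{-1}\to0$. Conjugation by
$E$ does not alter the term of lowest degree of $c-1$, so $c=1$.
\end{proof}

\subsection{The twist}\label{ss:twist}

Let $\Delta_0$ be the standard coproduct of $\UU$. In the following statement,
elements of $\A$ act on $\A$ by left multiplication.

\begin{thm}[\cite{TL}]\hfill
\begin{enumerate}
\item There are unique holomorphic $\A$--valued functions $H_0$ on $\IC$ and
$H_\pm$ on $\pm\operatorname{Im}w>0$ such that $H_0(0)=1$, $H_\pm\to1$ as
$w\to\infty$ in closed subsectors, and the operators
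\[\Upsilon_0=e^{w\ad\muone}H_0\,e^{\sfh\Omega\log w},\qquad
\Upsilon_\pm=H_\pm\,e^{\sfh\Omega_0\log w}\,e^{w\ad\muone}\]
solve \eqref{eq:dkz}. Here, $\log$ is the principal determination.
\item Let $J=\Upsilon_0^{-1}\Upsilon_+\in\A$. Then,
$\Delta_J=J^{-1}\Delta_0(\cdot)J$ and $R=(J^{21})^{-1}e^{\hbar\Omega/2}J$
make $\UU$ into a quasitriangular Hopf algebra $\UU_J$, and
$R\equiv1+\hbar\sfr$ mod $\hbar^2$.
\end{enumerate}
\end{thm}

We use the normalisations of \cite[\S3]{TLX}. The centre of $\g$ does not
contribute to $H_0,H_\pm$ or $J$, so the reductive case is the same as the
semisimple one.

\subsection{A change of gauge}\label{ss:gauge}

The substitution $F=e^{-w\ad\muone}\Upsilon$ turns \eqref{eq:dkz} into
\begin{equation}\label{eq:F}
\frac{dF}{dw}=\sfh\frac{\Omega(w)}{w}F,\qquad
\Omega(w)=\Omega_0+\sum_{\alpha\in\Phi}e^{w\alpha(A)}\Omega_\alpha
\end{equation}
and $\Upsilon_0,\Upsilon_+$ into the $\A$--valued solutions
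\[F_0=H_0\,w^{\sfh\Omega}\qquad\text{and}\qquad
F_1=e^{-w\ad\muone}(H_+)\,w^{\sfh\Omega_0}=F_0\,J\]
on the upper half--plane. Since $\Omega(-w)^{21}=\Omega(w)$, the function
$F_2(w)=F_1(-w)^{21}$ solves \eqref{eq:F} on the lower half--plane. All three
extend to $\IR^\times$. For imaginary $w$, $e^{-w\ad\muone}$ is bounded on each
component of $\A$ because $\mu$ is real. Therefore,
\begin{equation}\label{eq:norm}
\lim_{w\to+\iota\infty}F_1\,w^{-\sfh\Omega_0}=1=
\lim_{w\to-\iota\infty}F_2\,(-w)^{-\sfh\Omega_0}
\end{equation}
where the limits are taken along the imaginary axis.

\subsection{The $R$--matrix as a transition matrix}\label{ss:L}

The elements $L_+=R^{21}$ and $L_-=R^{-1}$ of $\A$ satisfy the exact analogue
of \eqref{eq:b}.

\begin{prop}
$F_2=F_1\,L_\pm$ on $\ell_\pm$.
\end{prop}
\begin{proof}
By uniqueness, $H_0(-w)^{21}=H_0(w)$. Hence, $F_1=H_0\,w^{\sfh\Omega}J$ and
$F_2=H_0\,(-w)^{\sfh\Omega}J^{21}$. Since $\arg(-w)-\arg w=\pm\pi$ on
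$\ell_\pm$, we get $F_1^{-1}F_2=J^{-1}e^{\pm\hbar\Omega/2}J^{21}=L_\pm$ there.
\end{proof}

\begin{rem}
By Lemma \ref{ss:unique},
$F_2=e^{-w\ad\muone}\Upsilon_-\,e^{\pi\iota\sfh\Omega_0}$. In terms of the
quantum Stokes matrices $S^\hbar_\pm$ which relate $\Upsilon_+$ and
$\Upsilon_-$, the proposition therefore says that
$R^{21}=(S_+^\hbar)^{-1}e^{\pi\iota\sfh\Omega_0}$ and
$R=e^{\pi\iota\sfh\Omega_0}(S_-^\hbar)^{-1}$, as in \cite[\S4]{TLX}.
\end{rem}

\section{Semiclassical limit of the transition matrices}\label{se:scl}

\subsection{The symbol map}\label{ss:symbol}

Let $\UU'=\prod_n\hbar^nU\g_{\leq n}$, and let
$\imath_0:\UU'\to\prod_nS^n\g=\IC[[\g^*]]$ send $\hbar^nu$ to the symbol of
order $n$ of $u$. Letting the first leg act on $V$ turns an element of $\A$
into a matrix with entries in $\UU'$. Applying $\imath_0$ to these entries
gives a homomorphism of graded algebras
\[\scl:\A\to\End V[[\g^*]]\]
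It maps $\hbar\Omega$ to $\nu(\lambda)=-2\pi\iota B$, so that
\[\scl(\sfh\Omega_0)=-[B]\qquad\text{and}\qquad
\scl(\sfh\Omega(w))=-e^{wA}Be^{-wA}\]

\subsection{The limit of $L_\pm$}\label{ss:scl}

\begin{prop}
$\scl(L_\pm)$ is the Taylor series of $b_\pm(B)$ at $\lambda=0$.
\end{prop}
\begin{proof}
For $j=1,2$, set $f_j(w)=e^{wA}\gamma_j(1/w)$. By \eqref{eq:ode},
\[\frac{df_j}{dw}=-\frac{e^{wA}Be^{-wA}}{w}\,f_j\]
which is the image of \eqref{eq:F} under $\scl$. Moreover,
\[f_1\,w^{[B]}=e^{wA}h_1(1/w)e^{-wA}\qquad\text{and}\qquad
f_2\,(-w)^{[B]}=e^{wA}h_2(1/w)e^{-wA}\]
Since $\Ad(e^{wA})$ is bounded on $\g$ for $w\in\iota\IR$, Lemma
\ref{ss:uniform} shows that these tend to $1$ as $w\to+\iota\infty$ and
$w\to-\iota\infty$ respectively, uniformly for $B$ near $0$. The same then
holds for their Taylor series. By \eqref{eq:norm} and Lemma \ref{ss:unique},
$\scl(F_j)=\wh f_j$. Now compare Proposition \ref{ss:L} with \eqref{eq:b}.
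\end{proof}

\begin{rem}
The same argument gives the limit of $J$, although we shall not need it. For
$B$ near $0$, let $\gamma_\infty=g(z)z^B$ be the solution of \eqref{eq:ode} on
$\IH_1$ with $g$ holomorphic at $\infty$ and $g(\infty)=1$. Lemma
\ref{ss:unique}, applied as $w\to0$, shows that $\scl(F_0)$ is the Taylor
series of $e^{wA}\gamma_\infty(1/w)$. Thus, $\scl(J)=\wh C^{-1}$, where
$C=\gamma_1^{-1}\gamma_\infty$ is the connection matrix. Since $V$ is an
arbitrary faithful module, these identities hold in $U\g[[\g^*]]$, which is
how they are stated in \cite[\S6]{TLX}.
\end{rem}

\section{Formal linearisation via $L$--operators}\label{se:formal}

\subsection{Drinfeld's subalgebras}\label{ss:duality}

Set $\sfr_+=\sfr^{21}$ and $\sfr_-=-\sfr$, so that
$L_\pm\equiv1+\hbar\sfr_\pm$ mod $\hbar^2$ and $\sfr_+-\sfr_-=\Omega$. The
dual of the Lie bialgebra $(\g,\sfr)$ is identified with the Lie algebra of
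$G^*$ by
\[\lambda\mapsto(\lambda^+,\lambda^-),\qquad
\lambda^\pm=(\id\otimes\lambda)(\sfr_\pm)\]
A formal function $f$ on a group with Lie algebra $\g^*$ is determined by the
numbers
\[\langle f,\lambda_1\cdots\lambda_n\rangle=
\left.\partial_{t_1}\cdots\partial_{t_n}
f(e^{t_1\lambda_1}\cdots e^{t_n\lambda_n})\right|_{t=0},\qquad n\geq0\]

Let $\Delta$ be either $\Delta_0$ or $\Delta_J$, let
$\Delta^{(n)}:\UU\to\UU^{\otimes n}$ be its iterates, and $\epsilon$ the
counit. Put $\delta_n=(\id-\epsilon)^{\otimes n}\circ\Delta^{(n)}$, with
$\delta_0=\epsilon$, and
\[\UU'_\Delta=\{u\in\UU\,|\,\delta_n(u)\in\hbar^n\UU^{\otimes n}
\text{ for all }n\}\]

\begin{thm}[\cite{Dr,Ga}]
$\UU'_\Delta$ is a $\IC[[\hbar]]$--subalgebra of $\UU$, and
$\UU'_\Delta/\hbar\UU'_\Delta$ is a commutative Poisson algebra with bracket
$\hbar^{-1}[\cdot,\cdot]$. For $u\in\UU'_\Delta$, the reduction of
$\hbar^{-n}\delta_n(u)$ mod $\hbar$ lies in $\g^{\otimes n}$, and
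\begin{equation}\label{eq:imath}
\langle\imath_\Delta(u),\lambda_1\cdots\lambda_n\rangle=
(\lambda_1\otimes\cdots\otimes\lambda_n)
\left(\hbar^{-n}\delta_n(u)|_{\hbar=0}\right)
\end{equation}
defines a Poisson isomorphism of $\UU'_\Delta/\hbar\UU'_\Delta$ onto
$\IC[[\g^*]]$ if $\Delta=\Delta_0$, and onto $\IC[[G^*]]$ if
$\Delta=\Delta_J$.
\end{thm}

Formula \eqref{eq:imath} is the definition of $\imath_\Delta$ adopted in
\cite{TLX}, following \cite[Rem.~3.7]{EH}. For $\Delta=\Delta_J$, we write
$\UU'_J$ and $\imath_J$. For $\Delta=\Delta_0$, the kernel of $\delta_{n+1}$ on
$U\g$ is $U\g_{\leq n}$ by the PBW theorem, and one recovers the pair
$\UU',\imath_0$ of \ref{ss:symbol}.

\subsection{Generators}\label{ss:generators}

\begin{lemma}
Let $\{x_a\}$ be a basis of $\g$, and let $y_a\in\UU'_\Delta$ satisfy
$y_a\equiv\hbar x_a$ mod $\hbar^2\UU$. Then, $\UU'_\Delta$ is the
$\hbar$--adic closure in $\UU$ of the algebra generated by $\hbar$ and the
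$y_a$.
\end{lemma}
\begin{proof}
The subalgebra $\UU'_\Delta$ is closed because each $\delta_n$ is
$\IC[[\hbar]]$--linear, so it contains that closure. Conversely, let
$u\in\UU'_\Delta$ be congruent to $\hbar^nv$ mod $\hbar^{n+1}\UU$, with
$v\in U\g$. Since $\delta_{n+1}(u)$ is divisible by $\hbar^{n+1}$ and
$\Delta\equiv\Delta_0$ mod $\hbar$, the undeformed $\delta_{n+1}$ kills $v$.
Thus, $v$ is a linear combination of monomials $x_{a_1}\cdots x_{a_k}$ with
$k\leq n$. Subtracting from $u$ the same combination of the
$\hbar^{n-k}y_{a_1}\cdots y_{a_k}$ leaves an element of
$\UU'_\Delta\cap\hbar^{n+1}\UU$, and we iterate.
\end{proof}

\subsection{Proof of Theorem \ref{ss:main} (1)}

Regard $L_\pm$ as elements of $\End V\otimes\UU$, and label the factor
$\End V$ by $0$. The hexagon identities
$(\Delta_J\otimes\id)R=R_{13}R_{23}$ and
$(\id\otimes\Delta_J)R=R_{13}R_{12}$ say that
$(\id\otimes\Delta_J)L_\pm=L_\pm^{01}L_\pm^{02}$. Since
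$(\id\otimes\epsilon)L_\pm=1$, it follows that, for $\Delta=\Delta_J$,
\begin{equation}\label{eq:delta L}
(\id\otimes\delta_n)L_\pm=(L_\pm^{01}-1)\cdots(L_\pm^{0n}-1)
\equiv\hbar^n\,\sfr_\pm^{01}\cdots\sfr_\pm^{0n}\mod\hbar^{n+1}
\end{equation}
The entries of $L_\pm$ therefore lie in $\UU'_J$. They also lie in $\UU'$,
because $L_\pm\in\A$. Now $L_+-L_-\equiv\hbar\Omega$ mod $\hbar^2$ and $V$ is
faithful, so suitable linear combinations $y_a$ of the entries of $L_+-L_-$
satisfy $y_a\equiv\hbar x_a$ mod $\hbar^2$. Applying Lemma
\ref{ss:generators} to these $y_a$, once for each coproduct, gives
$\UU'=\UU'_J$.

Let $P_\pm:G^*\to G\subset\End V$ be the two projections. They are
homomorphisms, so by \eqref{eq:imath} and \eqref{eq:delta L},
\[\langle\imath_J(L_\pm),\lambda_1\cdots\lambda_n\rangle
=\lambda_1^\pm\cdots\lambda_n^\pm
=\langle P_\pm,\lambda_1\cdots\lambda_n\rangle\]
Thus, $\imath_J(L_\pm)=P_\pm$. By Proposition \ref{ss:scl},
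$\imath_0(L_\pm)=\wh{\calS}^*P_\pm$. The local homomorphisms
$\imath_0\circ\imath_J^{-1}$ and $\wh{\calS}^*$ therefore agree on the entries
of $P_\pm$. These include a system of coordinates at $1\in G^*$, so the two
homomorphisms are equal.

Since $\imath_0$ and $\imath_J$ are Poisson, so is $\wh{\calS}^*$. For regular
functions $f,g$ on $G^*$, the entire function
$\{f\circ\calS,g\circ\calS\}-\{f,g\}\circ\calS$ then has zero Taylor series,
and $\calS$ is Poisson.\qed

\subsection{Proof of Theorem \ref{ss:main} (2)}

As observed in \cite[\S8]{TLX}, it is enough to know that $\log J$ is a Lie
series. Indeed, let $\LL\subset\A$ be the closed, graded Lie subalgebra
generated by $\hbar\,\g\otimes\g$. A bracket of $n$ elements of $\g\otimes\g$
has order at most $n+1$ in $U(\g\oplus\g)$. Hence, $\hbar\LL$ is contained in
the completed tensor square
$(\UU')^{\otimes2}=\prod_n\hbar^nU(\g\oplus\g)_{\leq n}$.

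To see that $J\in\exp\LL$, let $K$ be either $F_0\,w^{-\sfh\Omega}$ or
$F_1\,w^{-\sfh\Omega_0}$, and $w,w_0\in\iota\IR_{>0}$. Note that $K\equiv1$ mod
$\hbar$. The coefficient of \eqref{eq:F} lies in $\LL$, so its parallel
transport lies in the group $\exp\LL$, and
\[K(w)\in\exp\LL\cdot K(w_0)\cdot\exp\LL\]
Suppose that $\log K(w_0)$ lies in $\LL$ modulo $\hbar^n$. By the
Campbell--Hausdorff formula, $\log K(w)-\log K(w_0)$ lies in $\LL$ modulo
$\hbar^{n+1}$. Letting $w$ tend to $0$ or $\iota\infty$, so that $K(w)\to1$,
shows that $\log K(w_0)$ lies in $\LL$ modulo $\hbar^{n+1}$. By induction, $K$
takes values in $\exp\LL$. The same then holds for $F_0$, $F_1$ and
$J=F_0^{-1}F_1$.\qed

\section{Analytic linearisation via integration by parts}\label{se:analytic}

In this section, $A$ is any regular element of $\h$, and $\theta$ is as in
\ref{ss:canonical}.

\subsection{The two bivectors}\label{ss:bivectors}

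For a bivector $\Pi$ and a covector $\omega$, write
$\Pi^\sharp\omega=\Pi(\cdot,\omega)$. We use $B$ as the coordinate on $\g^*$,
so that tangent vectors are elements $Y\in\g$. The linear function
$\lambda\mapsto\lambda(x)$, $x\in\g$, has differential $\kappa_x$, where
\begin{equation}\label{eq:kks}
\kappa_x(Y)=-2\pi\iota\,(x,Y),\qquad\text{and}\qquad
\Pi_{\g^*}^\sharp\kappa_x=[x,B]
\end{equation}
The right--invariant one--forms on $G^*$ are
\[\omega_X=(X,\,db_+b_+^{-1}-db_-b_-^{-1}),\qquad X\in\g\]
and the Poisson--Lie structure is given by the dressing action
\cite{STS,LW} (see also \cite[\S2]{Bo1}). Namely, at $(b_+,b_-)\in G^*$,
\begin{equation}\label{eq:dressing}
\Pi_{G^*}^\sharp\omega_X=(Xb_+-b_+X',\,Xb_--b_-X')
\end{equation}
where $X'$ is the unique element of $\g$ for which the right--hand side is
tangent to $G^*$. The sign is the one for which $\Pi_{G^*}$ has linear part
$\Pi_{\g^*}$ at the identity.

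\subsection{The variational equation}

Fix $B$, and let $D=z\,\partial_z-\ad(A/z+B)$ act on $\g$--valued functions of
$z$. On $\IH_j$, its kernel consists of the functions $\Ad(\gamma_j)X$ with
$X\in\g$. For $Y\in\g$, let $\partial_Y$ be the derivative with respect to $B$
in the direction $Y$, and $\eta_j^Y=\partial_Y\gamma_j\cdot\gamma_j^{-1}$.
Differentiating \eqref{eq:ode} and \eqref{eq:b}, and using Lemma
\ref{ss:uniform}, we get
\begin{align}
D\eta_j^Y&=Y\label{eq:var}\\
\eta_2^Y-\eta_1^Y&=\Ad(\gamma_1)(\partial_Yb_\pm\cdot b_\pm^{-1})
&&\text{on }\ell_\pm\label{eq:jump}\\
\eta_j^Y&=l_j\,[Y]+O(z\log z)&&\text{as }z\to0\text{ in }\IH_j\label{eq:asy}
\end{align}

\subsection{The transpose of $d\calS$}\label{ss:key}

\begin{prop}
Let $B$ be non--resonant. For any $x\in\g$, there is an $X\in\g$ such that, at
the point $B$,
\[\calS_*\Pi_{\g^*}^\sharp\kappa_x=\Pi_{G^*}^\sharp\omega_X
\qquad\text{and}\qquad
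\calS^*\omega_X=\kappa_x\]
\end{prop}
\begin{proof}
Set $Z=[x,B]$, $x_0=x$ and $x_n=-(n+\ad B)^{-1}[A,x_{n-1}]$ for $n\geq1$. Since
$(n+\ad B)^{-1}=O(1/n)$, the series $\xi=\sum_{n\geq0}x_nz^{-n}$ converges on
$\IC^\times$, and it satisfies $D\xi=Z$. By \eqref{eq:var}, there are
$X_1,X_2\in\g$ such that
\begin{equation}\label{eq:xi}
\xi=\eta_j^Z+\Ad(\gamma_j)X_j\qquad\text{on }\IH_j
\end{equation}
Subtracting these two identities on $\ell_\pm$, and using \eqref{eq:jump},
gives $\partial_Zb_\pm=X_1b_\pm-b_\pm X_2$. By \eqref{eq:kks} and
\eqref{eq:dressing}, this is the first claim with $X=X_1$.

Let now $Y\in\g$ be arbitrary. Since the form is invariant,
\[z\,\partial_z(\xi,\eta_j^Y)=(\xi,Y)+(Z,\eta_j^Y)\]
Integrate this against $dz/z$ over the counterclockwise half--circle
$C_j\subset\IH_j$ of radius $\varepsilon$, and sum over $j$. If
$p_\pm\in\ell_\pm$ are the endpoints, so that $C_1$ runs from $p_-$ to $p_+$,
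the result is
\begin{align*}
2\pi\iota\,(x,Y)+\sum_j\int_{C_j}(Z,\eta_j^Y)\frac{dz}{z}
&=(\xi,\eta_1^Y-\eta_2^Y)\Big|_{p_-}^{p_+}\\
&=-\calS^*\omega_X(Y)+(\eta_1^Z,\eta_1^Y-\eta_2^Y)\Big|_{p_-}^{p_+}
\end{align*}
where the second equality uses \eqref{eq:xi} and \eqref{eq:jump}. Put
$k=([Z],[Y])$. By \eqref{eq:asy} and \eqref{eq:logs}, the sum on the left and
the last term on the right are, up to $o(1)$ as $\varepsilon\to0$,
\[k\left(l_1(p_+)^2-l_1(p_-)^2\right)
\qquad\text{and}\qquad
\pi\iota\,k\left(l_1(p_+)+l_1(p_-)\right)\]
These are equal since $l_1(p_+)-l_1(p_-)=\pi\iota$. Hence,
$\calS^*\omega_X(Y)=-2\pi\iota\,(x,Y)=\kappa_x(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{ss:boalch}}

Let $B$ be non--resonant. By Proposition \ref{ss:key}, $\calS^*$ maps onto the
cotangent space at $B$. It is therefore bijective, since $\dim G^*=\dim\g$, and
$\calS$ is a local biholomorphism at $B$. In particular, every $X\in\g$ occurs
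in the proposition, which then reads
\[\calS_*\circ\Pi^\sharp_{\g^*}\circ\calS^*=\Pi^\sharp_{G^*}\]
Non--resonant elements are dense in $\g$, so this identity holds everywhere,
and $\calS$ is Poisson.\qed

\end{document}
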